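# A short proof of Zung's linearization theorem for nondegenerate singularities of integrable systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zung proved that an analytic integrable system is geometrically equivalent to its linear part near a nondegenerate fixed point. We prove this theorem from scratch, over $\mathbb R$ and $\mathbb C$ and for all types $(p,q)$. The proof consists of one lemma of linear algebra and one induction on the degree, which constructs the conjugacy and bounds it at the same time. It also yields deformation rigidity and the normal form at singular points that are not fixed.

## 1. Introduction

Let $\mathbb K=\mathbb R$ or $\mathbb C$, and let $m=p+q$ with $p\ge1$, $q\ge0$. We write $O(d)$ for a power series, or an array of power series, with no terms of degree less than $d$. Vector fields are identified with maps to $\mathbb K^m$. Thus $[U,V]=DV\,U-DU\,V$ and $\Phi^*X=(D\Phi)^{-1}(X\circ\Phi)$.

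**Theorem 1** (Zung [8, Theorem 4.3]). *Let $X_1,\dots,X_p$ be commuting analytic vector fields near $0\in\mathbb K^m$, with common analytic first integrals $F_1,\dots,F_q$, all vanishing at $0$. Assume that*

- *the linear parts $Y_i$ of the $X_i$ are semisimple and linearly independent;*
- *the lowest-degree homogeneous parts $G_l$ of the $F_l$ satisfy $dG_1\wedge\dots\wedge dG_q\not\equiv0$.*

*Then there are a $\mathbb K$-analytic local diffeomorphism $\Phi=x+O(2)$ and a $\mathbb K$-analytic matrix $a=I+O(1)$, whose entries are common first integrals of the $Y_i$, such that*
$$
\sum_{j=1}^p a_{ij}\,\Phi^*X_j=Y_i\qquad(i=1,\dots,p).\tag{1}
$$

The hypotheses say that $0$ is a *nondegenerate fixed point* [8, Definition 4.1 and Remark 4.2]. Since $a$ is invertible, (1) shows that the families $(\Phi^*X_i)$ and $(Y_i)$ have the same first integrals and differ by an invertible matrix of first integrals. This is *geometric equivalence* in the sense of [8, Definition 2.1].

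### Earlier proofs

We know of two routes to the general case.

1. Zung [8] combines a division lemma with his theorem on convergent Poincaré–Dulac normalization of integrable systems [6]. That theorem also covers degenerate points. Its proof constructs a torus action using normal forms of arbitrarily high order, Łojasiewicz inequalities, approximation of periodic orbits and a holomorphic extension lemma from [7]. The action is then linearized by Bochner's theorem.

2. One can first put the family in formal normal form and use the first integrals to show that it has the shape $\sum_j f_{ij}Y_j$. Convergence then follows from Stolovitch's theorem [3], which allows small divisors and is proved by a Newton scheme. The most elementary treatment we know is that of Romanovski and Walcher [2]. They reprove Stolovitch's theorem by Bruno's order-doubling iteration and relate it to integrability and to Zung's theorems.

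The two extreme types were already known to be easier. For $p=1$, Zhang [4, 5] observed that there are no small divisors and proved directly that the Poincaré–Dulac normalization converges; see also [1]. For $q=0$, it suffices to linearize a combination of the $X_i$ with radial linear part [8, Remark 6.3].

### What is new

The contribution is the proof. It uses no normal form theorem, formal or analytic, and no torus action or Newton scheme. It needs only linear algebra and absolutely convergent power series. Two choices make this possible.

- **The unknown matrix multiplies the given fields.** With $\Phi=x+h$, the usual conjugacy equation $D\Phi\sum_jf_{ij}Y_j=X_i\circ\Phi$ contains the product of the unknowns $f-I$ and $Dh$. We solve instead $D\Phi\,Y_i=\sum_ja_{ij}\,X_j\circ\Phi$. Its nonlinear terms contain no derivatives, and convergence reduces to one quadratic inequality.
- **Integrability is applied only to the leading error term.** Commutativity allows us to remove its nonresonant part, and the first integrals allow us to remove its resonant part. No separate study of the normal form or of its first integrals is needed.

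Several ingredients are classical. Multiplying a given field by an unknown factor is the time rescaling of Lindstedt, Poincaré and Lyapunov, and our estimate is a form of Cauchy's majorant method. The rationality of $\ker\Lambda$ below is noted in [8, §3]. The resonant case of Lemma 2(ii) is a polynomial version of Zung's division lemma [8, Lemma 4.4], which we prove using Bruno's Laurent notation for vector fields (see [2]).

Sections 2 and 3 contain the whole proof. Section 4 gives two extensions. We do not treat the smooth results of [8].

## 2. The linear problem

We work over $\mathbb C$ and return to the real case at the end of Section 3.

The lowest-order terms of $[X_i,X_j]=0$ and $X_i(F_l)=0$ give $[Y_i,Y_j]=0$ and $Y_i(G_l)=0$. Choose linear coordinates in which
$$
Y_i=\sum_{k=1}^m\lambda_{ik}\,x_k\partial_k .
$$
The $p\times m$ matrix $\Lambda=(\lambda_{ik})$ has rank $p$.

Give the monomial $x^\alpha$ the *weight* $\Lambda\alpha\in\mathbb C^p$, and give the field $x^\alpha\partial_k$ the weight $\Lambda(\alpha-e_k)$. On terms of weight $w$, the field $Y_i$ acts, by derivation or by bracket, as multiplication by $w_i$. So the functions of weight $0$ are exactly the common first integrals of the $Y_i$. Weights add under multiplication and when a field is applied to a function. A superscript $w$ denotes the part of weight $w$.

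For a power series, or an array of power series or numbers, let $\|\cdot\|$ be the sum of the absolute values of all coefficients of all entries. This norm is submultiplicative.

A *pair* $u=(h,b)$ consists of a polynomial vector field $h$ with $h^0=0$ and a $p\times p$ matrix $b$ of polynomials of weight $0$. It *has degree $d$* if $h$ and $b$ are homogeneous of degrees $d$ and $d-1$ respectively. Define $L=(L_1,\dots,L_p)$ by
$$
L_i(u)=[Y_i,h]+\sum_j b_{ij}Y_j .
$$

**Lemma 2.**

(i) *There is $c>0$ such that $\|L(u)\|\ge c\|u\|$ for every pair $u$.*

(ii) *Let $E=(E_1,\dots,E_p)$ be homogeneous vector fields of degree $d\ge0$ such that*
$$
[Y_i,E_j]=[Y_j,E_i]\quad\text{and}\quad E_i^0(G_l)=0\qquad\text{for all }i,j,l.\tag{2}
$$
*Then $E=L(u)$ for a unique pair $u$ of degree $d$.*

*Proof.* The space $S=\ker\Lambda\subset\mathbb C^m$ has dimension $q$. The vector
$$
g_l(x)=(x_1\partial_1G_l,\dots,x_m\partial_mG_l)
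$$
is a linear combination of the exponents of the monomials of $G_l$, and these exponents lie in $S$. For generic $x$, the vectors $g_1(x),\dots,g_q(x)$ are independent by hypothesis, so they form a basis of $S$. In particular, $S$ is spanned by integer vectors.

(i) Choose an integer matrix with kernel $S$. It has the form $P\Lambda$ for some matrix $P$. If $w$ is a nonzero weight, then $Pw$ is a nonzero integer vector. Hence $\|w\|\ge c$ for some $c>0$ independent of $w$. Since $\Lambda$ has rank $p$, we may decrease $c$ so that also $\|y\Lambda\|\ge c\|y\|$ for all row vectors $y\in\mathbb C^p$.

The field $[Y_i,h]=\sum_{w\neq0}w_ih^w$ has no terms of weight $0$. The field $\sum_jb_{ij}Y_j$ has weight $0$, and its $k$-th component is $x_k(b\Lambda)_{ik}$. Therefore
$$
\|L(u)\|=\sum_{w\ne0}\|w\|\,\|h^w\|+\|b\Lambda\|\ \ge\ c\|u\| .
$$

(ii) Uniqueness follows from (i). For $w\ne0$, the first condition in (2) reads $w_iE_j^w=w_jE_i^w$. Choose $j$ with $w_j\neq0$ and set $h^w=E_j^w/w_j$. Then $[Y_i,h^w]=E_i^w$ for every $i$.

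It remains to write $V=E_i^0$ as $\sum_jb_{ij}Y_j$. Expand
$$
v(x)=\Big(\frac{V_1}{x_1},\dots,\frac{V_m}{x_m}\Big)=\sum_{\beta\in S\cap\mathbb Z^m}x^\beta v_\beta,\qquad v_\beta\in\mathbb C^m .
$$
For the bilinear dot product, we have $v(x)\cdot g_l(x)=V(G_l)=0$. Thus $v(x)$ is orthogonal to $S$ for generic $x$, and hence so is every coefficient $v_\beta$. So each $v_\beta$ is a linear combination of the rows of $\Lambda$. This expresses $V$ as a linear combination of the fields $x^\beta Y_j$ with $v_\beta\neq0$.

No negative exponent occurs. Indeed, if $\beta_k<0$, then $x^\beta$ can appear only in $V_k/x_k$, so $v_\beta$ is a multiple of $e_k$. But $\beta\in S$ gives $v_\beta\cdot\beta=0$, which forces $v_\beta=0$. The resulting $b_{ij}$ are therefore polynomials of weight $0$, homogeneous of degree $d-1$. ∎

## 3. Proof of Theorem 1

**The equation.** Write $X_i=Y_i+R_i$ with $R=O(2)$. Put $\Phi=x+h$, $a=I-b$ and $u=(h,b)$, where $h=O(2)$ and $b=O(1)$. Expanding gives the identity
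$$
\sum_ja_{ij}\,(X_j\circ\Phi)-D\Phi\,Y_i=Q_i(u)-L_i(u),\tag{3}
$$
where
$$
Q_i(u)=\sum_ja_{ij}\,(R_j\circ\Phi)-\sum_jb_{ij}\,(Y_j\circ h).
$$
So (1) is equivalent to $L(u)=Q(u)$.

Fix $0<\delta\le1$ with $\|\Lambda\|\delta\le c/2$. The dilation $x\mapsto rx$, with $r>0$, preserves the hypotheses and the $Y_i$, and replaces $R(x)$ by $r^{-1}R(rx)$. Taking $r$ small, we may assume that $\|R(2x)\|\le c\delta/4$.

If $\|u\|\le\delta$, each component of $\Phi$ has norm at most $2$. Hence
$$
\|Q(u)\|\le(1+\delta)\,\|R(2x)\|+\|\Lambda\|\,\delta^2\le c\delta.\tag{4}
$$

**The induction.** We construct pairs $u_1=0,u_2,u_3,\dots$, with $u_d-u_{d-1}$ of degree $d$, such that
$$
Q(u_d)-L(u_d)=O(d+1)\qquad\text{and}\qquad\|u_d\|\le\delta.\tag{5}
$$
For $d=1$ this holds because $Q(0)=R$.

Let $d\ge2$, and let $\Phi$ and $a$ correspond to $u_{d-1}$. Write
$$
Q(u_{d-1})-L(u_{d-1})=E+O(d+1),
$$
with $E$ homogeneous of degree $d$. We claim that $E$ satisfies (2).

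Multiply (3) by $(D\Phi)^{-1}$ and by $a^{-1}$, both of which are $I+O(1)$. This gives
$$
\Phi^*X_i=N_i+E_i+O(d+1),\qquad\text{where } N_i=\sum_j(a^{-1})_{ij}Y_j=Y_i+O(2).
$$
The entries of $a^{-1}$ have weight $0$, so the $N_i$ commute. The $\Phi^*X_i$ commute as well, and $[E_i,E_j]=O(d+1)$ since $d\ge2$. Hence
$$
0=[\Phi^*X_i,\Phi^*X_j]=[Y_i,E_j]-[Y_j,E_i]+O(d+1).
$$
The terms of degree $d$ give the first condition in (2).

Next let $n=\deg G_l$. The function $H=F_l\circ\Phi=G_l+O(n+1)$ is a first integral of $\Phi^*X_i$, so
$$
0=N_i(H)+E_i(G_l)+O(d+n).
$$
No $Y_j(H)$ has terms of weight $0$, so neither does $N_i(H)$. The terms of weight $0$ and degree $d+n-1$ therefore give $E_i^0(G_l)=0$. This proves the claim.

By Lemma 2(ii), $E=L(u')$ for a unique pair $u'$ of degree $d$. Put $u_d=u_{d-1}+u'$. Since $R,h=O(2)$ and $b=O(1)$, adding $u'$ changes $Q$ only by $O(d+1)$. Thus
$$
L(u_d)=Q(u_{d-1})+O(d+1)=Q(u_d)+O(d+1).
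$$
Moreover, $L(u_d)$ is a polynomial of degree at most $d$, so it is a truncation of $Q(u_{d-1})$. Lemma 2(i) and (4) give
$$
c\|u_d\|\le\|L(u_d)\|\le\|Q(u_{d-1})\|\le c\delta .
$$
This proves (5).

**Conclusion.** The $u_d$ are the partial sums of a power series $u=(h,b)$ with $\|u\|\le\delta$. It converges on the unit polydisc, and $b$ has weight $0$. By (5), it satisfies $L(u)=Q(u)$ in every degree. This proves the theorem over $\mathbb C$.

For a real system, apply the construction to its complexification. Complex conjugation of coefficients, taken in the original real coordinates, commutes with $L$ and $Q$. It sends weight $w$ to weight $\bar w$, so it sends pairs to pairs. If $u_{d-1}$ is real, then so is $E$, and by uniqueness so is $u'$. Hence $\Phi$ and $a$ are real. ∎

## 4. Families and non-fixed points

**Theorem 3** (Rigidity [8, Theorem 4.8]). *Let $(X_{i,\theta},F_{l,\theta})$ be integrable systems depending analytically on $\theta\in(\mathbb K^s,0)$, and satisfying the hypotheses of Theorem 1 at $\theta=0$. Then there is an analytic family of fixed points $z_\theta$, with $z_0=0$, such that for each small $\theta$ the system near $z_\theta$ is geometrically equivalent to the same linear system $(Y_i,G_l)$.*

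*Proof.* Repeat Section 3 with power series in $(x,\theta)$, taking derivatives only in $x$. Give each component of $\theta$ weight $0$ and degree $\nu$, where $\nu\ge2$ is an integer exceeding every $\deg G_l$. In this grading we still have
$$
X_i=Y_i+O(2),\qquad F_l=G_l+O(\deg G_l+1).
$$
Lemma 2 holds in this setting, since it can be applied to the coefficient of each monomial in $\theta$. Use the dilation $(x,\theta)\mapsto(rx,r^\nu\theta)$, and replace $\|R(2x)\|$ by $\|R(2x,\theta)\|$. The rest of the proof is unchanged.

We obtain analytic $\Phi(x,\theta)=x+O(2)$ and $a(x,\theta)=I+O(1)$, with $a$ of weight $0$, satisfying (1) for each small $\theta$. Take $z_\theta=\Phi(0,\theta)$. ∎

At a singular point that is not fixed, one rectifies a maximal independent subfamily of the fields. The system then consists of first integrals $F_l(x)$ and fields
$$
\partial_{t_1},\dots,\partial_{t_s},\qquad \widetilde X_i=X_i(x)+\sum_k f_{ik}(x)\,\partial_{t_k}\quad(i=1,\dots,p).
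$$
The point is called *nondegenerate* if the reduced system $(X_i,F_l)$ on $x$-space satisfies the hypotheses of Theorem 1.

**Theorem 4** ([8, Theorem 4.5]). *Near a nondegenerate singular point, an analytic integrable system is geometrically equivalent to the product system $(Y_1,\dots,Y_p,\partial_{t_1},\dots,\partial_{t_s},G_1,\dots,G_q)$.*

*Proof.* Apply Theorem 1 to the reduced system and make the corresponding change of the variable $x$. The fields
$$
W_i=\sum_ja_{ij}\widetilde X_j=Y_i+\sum_k\psi_{ik}(x)\,\partial_{t_k}
$$
commute, because the $a_{ij}$ are first integrals. Hence $w_i\psi_{jk}^w=w_j\psi_{ik}^w$ for every weight $w$.

For each $w\ne0$, choose $j=j(w)$ with $|w_j|\ge c/p$, which is possible because $\|w\|\ge c$. Then $\varphi_k=\sum_{w\neq0}\psi_{jk}^w/w_j$ converges, and
$$
\psi_{ik}=Y_i(\varphi_k)+\psi_{ik}^0 .
$$
In the real case $\psi_{ik}^0$ is real, and we replace $\varphi_k$ by its real part.

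In the coordinates $(x,\,t-\varphi(x))$, the $\partial_{t_k}$ are unchanged and $W_i=Y_i+\sum_k\psi_{ik}^0\,\partial_{t_k}$. The $\psi_{ik}^0$ are first integrals, so subtracting the last sum is a geometric equivalence. ∎
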